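\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\dc}{\mathsf{D}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\bev}{\overline{ev}}
\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\fd}{\mathbf{fd}}

\title{Symplectic invariant tensors and cyclic sieving:\\ a short proof}
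\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rubey and Westbury showed that the $(n+1)$-noncrossing perfect matchings
give a basis of the invariant tensors of the defining representation of
$\Sp(2n)$, and deduced a cyclic sieving phenomenon for their rotation.

We prove both results from row insertion and Weyl's character formula.
One closed chain of inequalities, together with a dimension count, yields
the basis and both fundamental theorems of invariant theory. The sieving
polynomial is then evaluated through a sum over unrestricted words,
without decomposing the action of the symmetric group.
\end{abstract}

\section{Introduction}

Fix $n,r\ge1$. Pairs $(a_1,b_1),\dots,(a_k,b_k)$ of a perfect matching of
$\{1,\dots,2r\}$ form a \emph{$k$-crossing} if
$a_1<\dots<a_k<b_1<\dots<b_k$, and a \emph{$k$-nesting} if
$a_1<\dots<a_k<b_k<\dots<b_1$. Let $X=X(r,n)$ be the set of perfect
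matchings without an $(n+1)$-crossing. It is preserved by the rotation
$\rho$, which adds $1$ to every point modulo $2r$. Our aim is a short
proof of the main theorem of Rubey and Westbury~\cite{RW}.

\begin{thm*}
Let $O$ be the set of $n$-symplectic oscillating tableaux of length $2r$
and weight $0$, let $\maj T$ be the sum of the descents of $T$ in the
sense of~\cite{RSW}, and put
\[
  P(q)=\sum_{T\in O} q^{\binom{2r}{2}-\maj T}.
\]
Then $\big(X,\rho,P(q)\big)$ exhibits the cyclic sieving phenomenon.
\end{thm*}

The exponent is the major index of the complementary descent set. This
$P(q)$ is exactly the polynomial of \cite[Theorem~3.5]{RW}, as we check in
Section~\ref{sec:schur}. The introduction of~\cite{RW} has $\maj T$ as the
exponent, but the complement is needed: for $r=1$ one would get the
polynomial $q$, whose value at $-1$ is negative. Equation~\eqref{eq:main}
below shows that the two versions differ by a factor $(-1)^d$ at the root
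of unity corresponding to $\rho^d$.

The theorem rests on a description of the category $\T$ of invariant
tensors of $\Sp(2n)$ as a quotient of the Brauer category $\dc$. This is
the other main result of~\cite{RW}, and we prove it as well.

\begin{thm*}
Let $\Pf^{(n)}$ be the ideal of $\dc$ spanned by the diagrammatic
Pfaffians of order $2n+2$. Evaluation of diagrams induces an isomorphism
of categories $\dc/\Pf^{(n)}\to\T$, and $X$ is a basis of
$\Hom_{\dc/\Pf^{(n)}}(0,2r)$.
\end{thm*}

The proof of the second theorem in~\cite{RW} uses an idempotent built from
the Yang--Baxter equation. It quotes the first fundamental theorem, the
branching rule, and a bijection of Sundaram~\cite{Sundaram}. The passage
to cyclic sieving quotes three more results: the evaluation of fake
degrees at roots of unity, the Frobenius character of the invariant
tensors, and the descent theorem of Rubey, Sagan and Westbury~\cite{RSW}.
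Another route goes through promotion on crystals~\cite{PRW}. None of
these results is assumed here. We take for granted only Schensted's row
insertion, complete reducibility, and Weyl's character formula.

Two observations account for the saving. First, the matchings without an
$(n+1)$-\emph{nesting} are linearly independent by the rearrangement
inequality. This closes the chain of inequalities~\eqref{eq:chain}, so
that the first fundamental theorem becomes a consequence. Second, the
descent sets of oscillating tableaux can be read off from Weyl's
determinant. This replaces tableaux by arbitrary words, which can be cut
into blocks and rotated.

Most of the individual steps have precedents. Lemma~\ref{lem:span} is the
rewriting argument of~\cite{RW}; compare Jonsson and Welker~\cite{JW}.
Lemma~\ref{lem:insertion} reproves the part we need of the
Sundaram--Stanley bijection and of Schensted's
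theorem~\cite{Sundaram,CDDSY,Schensted}; Bodish, Elias, Rose and
Tatham~\cite{BERT} give a treatment using shadow lines. The nonnesting
basis is known from Baik and Rains~\cite{BR}, see also~\cite{EH}. The
colouring in Lemma~\ref{lem:independent} is a multilinear form of an idea
of Sturmfels and Sullivant~\cite{SS}, and Mihailovs~\cite{Mihailovs}
obtained another basis from independence and a count of oscillating
tableaux. Equation~\eqref{eq:pieri} is Sundaram's Pieri rule,
see~\cite{Lee,Okada}. Lemma~\ref{lem:words} is the cyclic sieving of words
of Reiner, Stanton and White~\cite{ReStWh}, and the devices in its proof
appear in~\cite{LST,AS}. Our contribution is the shorter route through
these steps, each of which is proved below.

\section{Fundamental theorems}\label{sec:fundamental}

Let $V$ be a complex vector space of dimension $2n$ with a symplectic form
$\langle\,,\rangle$. The categories $\dc$ and $\T$ both have the natural
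numbers as objects. The space $\Hom_{\T}(k,l)$ consists of the
$\Sp(2n)$-equivariant maps $\otimes^kV\to\otimes^lV$. The space
$\Hom_{\dc}(k,l)$ has as basis the perfect matchings, or \emph{diagrams},
on $k$ upper and $l$ lower points. Diagrams are composed by stacking, with
a factor $-2n$ for each closed loop, and are tensored by juxtaposition.

Evaluation $\ev\colon\dc\to\T$ is the usual linear monoidal
functor~\cite{LZ,RW}. It sends the crossing to
$u\otimes v\mapsto-v\otimes u$, the arc in $\Hom_{\dc}(2,0)$ to the form,
and the arc in $\Hom_{\dc}(0,2)$ to $\sum_i b_i\otimes b_i^*$, where
$\langle b_i^*,b_j\rangle=\delta_{ij}$.

\begin{defn}
Choose a set $\cS$ of $2n+2$ of the $k+l$ points and a perfect matching
$f$ of the others. The \emph{diagrammatic Pfaffian} $\Pf(f)$ is the sum of
all diagrams containing $f$. These elements span the subspace
$\Pf^{(n)}(k,l)$ of $\Hom_{\dc}(k,l)$.
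\end{defn}

\begin{defn}
Consider words in the alphabet $1<\dots<n<\bar n<\dots<\bar1$. The letter
$i$ adds a cell to row $i$ of a partition, and $\bar i$ removes one. A
word \emph{leads from $\mu$ to $\nu$} if applying its letters in turn to
$\mu$ produces only partitions and ends at $\nu$. An
\emph{$n$-symplectic oscillating tableau} of weight $0$ is a word leading
from $\emptyset$ to $\emptyset$, or equivalently its sequence of
partitions. With the convention of \cite[Definition~4.1]{RSW}, we put
\[
  \Des w=\{j: w_j<w_{j+1}\},\qquad \maj w=\sum_{j\in\Des w}j
\]
for every word $w$.
\end{defn}

The main theorem of this section contains both fundamental theorems.

\begin{thm}\label{thm:ft}
The map $\ev\colon\Hom_{\dc}(k,l)\to\Hom_{\T}(k,l)$ is surjective with
kernel $\Pf^{(n)}(k,l)$. Hence $\Pf^{(n)}$ is an ideal and
$\dc/\Pf^{(n)}\cong\T$. The set $X$ is a basis of
$\Hom_{\dc/\Pf^{(n)}}(0,2r)$.
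\end{thm}

\begin{proof}
Bending the lower points upwards by nested arcs identifies $\Hom(k,l)$
with $\Hom(k+l,0)$ in both categories. This commutes with $\ev$ and
preserves Pfaffians and crossings. If $k+l$ is odd then both spaces
vanish, because $-1\in\Sp(2n)$, and the case $k+l=0$ is trivial. So it is
enough to consider
\[
  Q=\Hom_{\dc}(2r,0)/\Pf^{(n)}(2r,0)\qquad\text{and}\qquad
  I=\Hom_{\T}(2r,0).
\]
By Lemma~\ref{lem:sign} below, $\ev$ induces a map $\bev\colon Q\to I$.
Let $Y$ be the set of perfect matchings of $\{1,\dots,2r\}$ without an
$(n+1)$-nesting. Lemmas~\ref{lem:span}, \ref{lem:independent}
and~\ref{lem:insertion} give
\begin{equation}\label{eq:chain}
  |X|\le|O|\le|Y|\le\rank\bev\le\dim Q\le|X|.
\end{equation}
Equality must hold throughout. Thus $\bev$ is injective, and the spanning
set $X$ is a basis of $Q$. Finally $\dim I=|O|$ by Lemma~\ref{lem:weyl},
so $\bev$ is surjective.
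\end{proof}

We regard $I$ as the space of invariant multilinear forms in $2r$ vectors,
and let a permutation $\pi$ act by
$(\pi\phi)(v_1,\dots,v_{2r})=\sgn(\pi)\,\phi(v_{\pi(1)},\dots,v_{\pi(2r)})$.

\begin{lemma}\label{lem:sign}
For every perfect matching $M$ we have $\ev(\pi M)=\pi\ev(M)$ and
\[
  \ev(M)(v_1,\dots,v_{2r})=\pm\prod_{(a,b)\in M}\langle v_a,v_b\rangle.
\]
Moreover $\ev(\Pf(f))=0$.
\end{lemma}

\begin{proof}
The first identity holds for adjacent transpositions, by the value of
$\ev$ on the crossing, and hence for all $\pi$. The second follows on
applying a permutation to $\{(1,2),(3,4),\dots\}$. Since $\Pf(f)$ is fixed
by all permutations of $\cS$, its image is alternating in $2n+2$
arguments. As $\dim V=2n$, it is zero.
\end{proof}

\begin{lemma}\label{lem:span}
The set $X$ spans $Q$.
\end{lemma}

\begin{proof}
Suppose that $M$ has an $(n+1)$-crossing with set of endpoints $\cS$, and
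let $f$ be the rest of $M$. An arc of $f$ enclosing $p$ points of $\cS$ is
crossed by at most $\min(p,2n+2-p)$ arcs of any matching of $\cS$, and the
$(n+1)$-crossing attains this bound. It is also the only matching of $\cS$
in which all arcs cross each other. So the relation $\Pf(f)=0$ expresses
$M$ through matchings with fewer crossing pairs of arcs, and we conclude
by induction.
\end{proof}

\begin{lemma}\label{lem:independent}
The forms $\ev(M)$ with $M\in Y$ are linearly independent.
\end{lemma}

\begin{proof}
Given a non-trivial linear relation, choose a matching $M$ occurring in it
for which $\sigma(M)=\sum_{(a,b)\in M}ab$ is minimal. Colour each pair of
$M$ by the largest $i$ such that it is the innermost pair of an
$i$-nesting. The colours lie in $\{1,\dots,n\}$, and nested pairs have
different colours. So, within each colour, $M$ matches the left endpoints
with the right endpoints in increasing order.

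Take a symplectic basis $\epsilon_1,\bar\epsilon_1,\dots,
\epsilon_n,\bar\epsilon_n$ of $V$. For each pair $a<b$ of colour $i$ put
$v_a=\epsilon_i$ and $v_b=\bar\epsilon_i$. Then $\ev(M)(v)=\pm1$. If
$M'\ne M$ and $\ev(M')(v)\ne0$, then $M'$ also matches the left endpoints
of each colour with the right endpoints of that colour, but not always in
increasing order. The rearrangement inequality gives
$\sigma(M')<\sigma(M)$, so $M'$ does not occur in the relation. Evaluating
the relation at $v$ gives a contradiction.
\end{proof}

\begin{lemma}\label{lem:insertion}
We have $|X|\le|O|\le|Y|$.
\end{lemma}

\begin{proof}
Let $M$ be a perfect matching. For $0\le t\le2r$, list the left endpoints
$a$ of its pairs with $a\le t<b$ in order of decreasing $b$. Call this
sequence $u^t$, and let $U^t$ be its row insertion tableau. The crossings
of $M$ are the decreasing subsequences of the various $u^t$, and the
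nestings are the increasing ones. There are two cases for each $t\ge1$.
\begin{itemize}
\item If $t$ is a left endpoint, then $u^{t-1}$ is $u^t$ without its
  largest letter $t$. That letter does not affect where the others are
  placed, so $U^{t-1}$ is $U^t$ without the entry $t$.
\item If $t$ is paired with $a<t$, then $u^{t-1}=u^ta$, so $U^{t-1}$
  arises by inserting $a$ into $U^t$.
\end{itemize}
Thus the shapes of the $U^t$ form a walk of $2r$ steps from $\emptyset$ to
$\emptyset$ in Young's lattice. Every such walk comes from exactly one
matching. Indeed, starting from the empty tableau, at step $t$ we must
either write $t$ in the added cell, or undo an insertion from the removed
cell and pair $t$ with the expelled letter. This is always possible, and
the two rules, read downwards from $t=2r$, show that the resulting
matching has these tableaux.

Now let $u$ be a sequence of distinct letters with insertion tableau $U$.
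The letters successively placed in one cell of the first row decrease.
Hence no increasing subsequence of $u$ is longer than the first row of
$U$. So the transpose of a walk in $O$ comes from a matching in $Y$, and
$|O|\le|Y|$.

When $x$ bumps $y$ from a row $R$, turning it into $R'$, think of the
factor $Rx$ as being replaced by $yR'$. This does not lengthen the longest
decreasing subsequence. Indeed, such a subsequence uses either at most one
letter of $yR'$, which also occurs in $Rx$, or two letters $y,z$ with
$z\le x$, in whose place we can use $y,x$. These replacements turn $u$
into the rows of $U$ read from the bottom up, where the first column is a
decreasing subsequence. So $u$ has a decreasing subsequence as long as
that column. Hence the walk of a matching in $X$ lies in $O$, and
$|X|\le|O|$.
\end{proof}

It remains to compute $\dim I$. We keep track of descents while doing so,
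for use in the next section. Put $x_{\bar i}=x_i^{-1}$ and
$x^w=x_{w_1}x_{w_2}\cdots$. Weyl's formula \cite[(24.18)]{FH} states that
the irreducible characters of $\Sp(2n)$, at an element with eigenvalues
$x_1^{\pm1},\dots,x_n^{\pm1}$, are $\chi_\mu=A_\mu/A_\emptyset$. Here
$\mu$ is a partition with at most $n$ parts and
\[
  A_\mu=\det\big(x_j^{\ell_i}-x_j^{-\ell_i}\big)_{1\le i,j\le n},
  \qquad \ell_i=\mu_i+n+1-i.
\]
For a linear combination $\chi$ of the $\chi_\mu$, let $[\chi]$ be the
coefficient of $\chi_\emptyset=1$.

\begin{lemma}\label{lem:weyl}
For each $D\subseteq\{1,\dots,2r-1\}$, with $w$ running over words of
length $2r$,
\[
  \Big[\sum_{\Des w\supseteq D}x^w\Big]
  =\big|\{T\in O:\Des T\supseteq D\}\big|.
\]
In particular, $\dim I=|O|$.
\end{lemma}

\begin{proof}
Let $e_k$ be the sum of $x^w$ over the strictly increasing words of length
$k$. We claim that
\begin{equation}\label{eq:pieri}
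  e_kA_\mu=\sum A_\nu,
\end{equation}
with one term for each such word that leads from $\mu$ to a partition
$\nu$.

We have $\sum_ky^ke_k=\prod_j(1+yx_j)(1+y/x_j)$. Multiply column $j$ of
$A_\mu$ by the $j$-th factor. With $\alpha_\ell=x^\ell-x^{-\ell}$ and
$\beta_\ell=\alpha_\ell+y\alpha_{\ell-1}$, the entries become
\[
  (1+yx)(1+y/x)\,\alpha_\ell=\beta_\ell+y\beta_{\ell+1}.
\]
Expand by linearity in the rows, first into the $\beta$'s and then into
the $\alpha$'s. The first expansion adds a cell to each of a set of rows
of $\mu$, and the second removes a cell from each of a set of rows, with a
factor $y$ per cell. If either stage fails to give a partition, the
determinant has two equal rows or the row $\alpha_0=0$, and vanishes. The
surviving terms are those for which adding the cells from the top down,
and then removing cells from the bottom up, passes only through
partitions. This proves~\eqref{eq:pieri}.

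The condition $\Des w\supseteq D$ says that cutting $w$ at the positions
outside $D$ leaves strictly increasing pieces, say of lengths
$k_1,\dots,k_p$. The sum in the lemma is therefore
$e_{k_1}\cdots e_{k_p}$, and we apply~\eqref{eq:pieri} repeatedly,
starting from $A_\emptyset$. For $D=\emptyset$ the sum is the character of
$\otimes^{2r}V$, in which the trivial character occurs $\dim I$ times.
\end{proof}

\section{Cyclic sieving phenomenon}\label{sec:csp}

Let $\zeta$ be a primitive $2r$-th root of unity, and let $\fix(\rho^d)$
be the number of elements of $X$ fixed by $\rho^d$.

\begin{defn}[\cite{ReStWh}]
For a polynomial $P$ with non-negative integer coefficients, the triple
$(X,\rho,P)$ exhibits the \emph{cyclic sieving phenomenon} if
$P(\zeta^d)=\fix(\rho^d)$ for all $d$.
\end{defn}

We need one more fact, which concerns words only. Put
$p_m=\sum_{i=1}^n(x_i^m+x_i^{-m})$.

\begin{lemma}\label{lem:words}
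Let $\omega$ be a primitive $m$-th root of unity, where $m$ divides $2r$.
Then, summing over all words of length $2r$,
\[
  \sum_w\omega^{\maj w}x^w=p_m^{2r/m}.
\]
\end{lemma}

\begin{proof}
Descents at multiples of $m$ do not affect $\omega^{\maj w}$. So the sum
factors over blocks of length $m$, and we must show that the sum over
words of length $m$ is $p_m$.

Read such a word cyclically, and let $k$ be the number of
$j\in\mathbb Z/m\mathbb Z$ with $w_j<w_{j+1}$. The sum of these $j$ is
$\maj w$ modulo $m$. Moving the last letter to the front therefore
preserves $k$ and $x^w$, and multiplies $\omega^{\maj w}$ by $\omega^k$.
Hence the words with a given $k$ contribute zero unless $\omega^k=1$.
Since $0\le k<m$, only $k=0$ remains. These are the constant words, and
they contribute $p_m$.
\end{proof}

\begin{thm}\label{thm:csp}
For every integer $d$,
\begin{equation}\label{eq:main}
  \sum_{T\in O}\zeta^{d\maj T}=(-1)^d\fix(\rho^d).
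\end{equation}
Consequently $\big(X,\rho,P(q)\big)$ exhibits the cyclic sieving
phenomenon.
\end{thm}

\begin{proof}
Since $q^{\maj w}=\sum_{D\subseteq\Des w}\prod_{j\in D}(q^j-1)$,
Lemma~\ref{lem:weyl} gives
\begin{equation}\label{eq:maj}
  \sum_{T\in O}q^{\maj T}=\Big[\sum_wq^{\maj w}x^w\Big].
\end{equation}
By Lemma~\ref{lem:words}, the left hand side of~\eqref{eq:main} is thus
$[p_m^{2r/m}]$, where $m$ is the order of $\zeta^d$.

Identify the space of all multilinear forms with $\otimes^{2r}V$, and let
$c$ be the rotation of the factors, without a sign. Let $g\in\Sp(2n)$ be
diagonal with eigenvalues $x_i^{\pm1}$. The trace of $c^dg$ is the sum of
$x^w$ over the words fixed by $c^d$, which is $p_m^{2r/m}$. As $c$
commutes with $\Sp(2n)$, the coefficient of $\chi_\mu$ in this trace is
the trace of $c^d$ on the corresponding multiplicity space. In particular
$[p_m^{2r/m}]=\tr(c^d\mid I)$.

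The permutation $\rho$ is odd, so it acts on $I$ as $-c$. By
Theorem~\ref{thm:ft} and Lemma~\ref{lem:sign}, it permutes the basis
$\ev(X)$ of $I$ as it permutes $X$. Hence
$\tr(c^d\mid I)=(-1)^d\fix(\rho^d)$, which proves~\eqref{eq:main}.

Finally $\zeta^{\binom{2r}2}=(\zeta^r)^{2r-1}=-1$. Conjugating
\eqref{eq:main} and multiplying by $(-1)^d$ gives
$P(\zeta^d)=\fix(\rho^d)$.
\end{proof}

\begin{ex}
For $r=n=2$ the tableaux are $11\bar1\bar1$, $1\bar11\bar1$ and
$12\bar2\bar1$, with major indices $2$, $4$ and $6$. So $P(q)=q^4+q^2+1$.
Of the three matchings, $P(\sqrt{-1})=1$ is fixed by $\rho$ and $P(-1)=3$
are fixed by $\rho^2$.
\end{ex}

\section{Schur functions}\label{sec:schur}

Both theorems of the introduction are now proved. To close, we check that
$P(q)$ is the polynomial of \cite[Theorem~3.5]{RW}. A standard Young
tableau $S$ has a descent at $j$ if $j+1$ is in a lower row than $j$. The
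fake degree $\fd s_\lambda$ is the sum of $q^{\maj S}$ over the standard
tableaux of shape $\lambda$.

\begin{prop}
We have $P(q)=\sum_\lambda\fd s_{\lambda^t}$, summed over the partitions
$\lambda$ of $2r$ whose columns have even length at most $2n$.
\end{prop}

\begin{proof}
Evaluate Schur functions at $z=(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$, so that
those with more than $2n$ rows vanish. By the ordinary Pieri rule, the
product $e_{k_1}\cdots e_{k_p}$ in Lemma~\ref{lem:weyl} is the sum of
$s_{\sh S}$ over the standard tableaux $S$ with $2r$ cells and
$\Des S\supseteq D$. As in~\eqref{eq:maj}, we get
$\sum_Tq^{\maj T}=\sum_S[s_{\sh S}]\,q^{\maj S}$. Transposing $S$
complements its descent set. So it suffices to verify the classical fact
that, for $\lambda$ with at most $2n$ rows, $[s_\lambda]$ is $1$ if all
columns are even and $0$ otherwise.

Distinct $A_\mu$ have disjoint sets of monomials, and inverting all
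variables multiplies $A_\mu$ by $(-1)^n$. Hence $[\chi]$ is a fixed
multiple of the constant term of $\chi A_\emptyset^2$. Vandermonde's
formula gives
$A_\emptyset=\prod_i(x_i-x_i^{-1})\prod_{i<j}(x_i+x_i^{-1}-x_j-x_j^{-1})$,
so $A_\emptyset^2=\prod_{i<j}(z_i-z_j)\prod_i(x_i-x_i^{-1})$. Therefore
\[
  s_\lambda A_\emptyset^2
  =\det\big(z_j^{\lambda_i+2n-i}\big)_{1\le i,j\le2n}\,
   \prod_{i=1}^n(x_i-x_i^{-1}).
\]
A term of the determinant contributes to the constant term precisely when
the exponents of $z_{2i-1}$ and $z_{2i}$ differ by one for every $i$. The
exponents decrease strictly down the rows. So the rows must be paired as
$\{1,2\},\{3,4\},\dots$, with $\lambda_1=\lambda_2$,
$\lambda_3=\lambda_4$, and so on. When these equalities hold, the constant
term does not depend on $\lambda$, and $[s_\lambda]=[s_\emptyset]=1$.
\end{proof}

\end{document}
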